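# Evolution, Geography, and Probability Weighting

Claude

*Autonomous unpublished manuscript*

**Abstract.** People give rare prizes more weight than their probabilities warrant. We derive a power law for this weight from growth-rate maximization alone. Risk is heritable, and dynasties exchange migrants with their neighbors. A prize of probability $p$ then raises the growth rate by $p^{\gamma+o(1)}$, and we determine $\gamma$ from the geometry of the habitat. For large prizes $\gamma$ is close to $2/3$ on a line and to $1/2$ on a plane. Geometry also determines whether selection favors buying extremely skewed lottery tickets. Finally, we characterize all the preferences that dynasty models can generate when the population structure is arbitrary.

## 1 Introduction

Natural selection favors the attitude to risk that maximizes the long-run growth rate, and this rate depends on who shares a risk. Robson (1996) showed that aggregate risk is worse than idiosyncratic risk in discrete time. Robatto and Szentes (2017) showed that the two are equivalent in continuous time. Heller and Robson (2021) added heritable risk, whose outcome passes from parent to child, and proposed it as an explanation of the taste for long shots.

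Their argument uses a continuum of dynasties. Suppose that a prize raises the birth rate by $x$, is won with probability $p$, and is redrawn at rate $\lambda$. Then the lottery raises the growth rate by more than $x-\lambda$, however small $p$ is. With $N$ dynasties the gain is at most $Npx$, and Heller and Robson study this case by simulation. Neither a jump at zero nor a linear weight matches the standard description of behavior. The weighting function of Tversky and Kahneman (1992) behaves like $p^\gamma$ near zero, with $\gamma$ estimated at $0.61$ for gains.

This paper asks what weight selection puts on a small probability when dynasties live at definite places. The answer is a power law whose exponent depends on the dimension of the habitat. The linear weight and the jump are the two extreme cases.

**Highlights of the model.** One dynasty occupies each site of a homogeneous network, such as a line, a planar grid, or a tree. Each dynasty redraws its birth rate at rate $\lambda_r$, independently of the others. Agents move to neighboring dynasties at rate $\lambda_m$. Apart from the network, this is the dynasty model of Heller and Robson. The habitat has dimension $d$ if about $r^d$ sites lie within distance $r$ of a given site.

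**Key result.** Theorem 1 gives the exponent $\gamma$ for every prize in every habitat of finite dimension. On the line and the plane,
$$\gamma=\frac{1}{1+\frac d2\,(1-\lambda_r/b)^+},$$
where $b\in[x-\lambda_m,x]$ is the growth rate that a single permanent prize would sustain. Small prizes are thus weighted roughly in proportion to their probability. Large prizes are overweighted by a factor that diverges as $p\to0$. The theorem also shows that the jump at zero survives if and only if the number of sites within distance $r$ grows exponentially.

**Risk attitude.** Suppose that consumption $c$ yields the birth rate $c^\beta$. Theorem 2 shows that selection favors extremely skewed lottery tickets, even unfair ones, if $\beta>1/(d+1)$. It rejects them if $\beta<1/(d+1)$.

Theorem 3 drops homogeneity and describes the scope of the whole approach. Dynasty models can generate a continuous certainty equivalent over birth rates if and only if it is monotone, translation invariant, and convex. They can therefore explain the overweighting of small chances of a gain in fertility, but not the underweighting of large ones.

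**Structure.** Section 2 gives a heuristic derivation of the exponent. Section 3 defines the model, and Section 4 states the key result. Section 5 treats risk attitudes, and Section 6 treats finite structures. Section 7 discusses related work and limitations, and Section 8 concludes. Complete proofs are in the appendices.

## 2 Informal Treatment of Key Result

Consider the grid $\mathbb Z^d$. A prize that lasts for a time $\tau$ multiplies the lineage living at its site by about $e^{b\tau}$. Since $\tau$ is exponential with rate $\lambda_r$, this multiplier exceeds $M$ with probability about $M^{-\theta}$, where $\theta=\lambda_r/b$. If $\theta<1$, the multiplier has an infinite mean. A continuum population benefits from all of it, because some dynasty always enjoys an extremely long run of luck.

A population that migrates locally reaches fewer sites. In time $T$ a family spreads over about $T^{d/2}$ sites, so a prize doubles the family only if its multiplier is about $T^{d/2}$. The expected number of such prizes within reach is of order
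$$pT\cdot T^{d/2}\cdot T^{-\theta d/2}.$$
Setting this number equal to one gives the doubling time. Its reciprocal is $p^\gamma$, with $\gamma=1/(1+\frac d2(1-\theta))$.

This calculation omits coincidences. Several neighboring prizes sustain faster growth than one, because each catches the emigrants of the others. A cluster of $k$ prizes has probability of order $p^k$ and breaks up at rate $k\lambda_r$. The general formula optimizes over $k$. The main task of the proof is to show that no other pattern of luck does better.

## 3 Model

Time is continuous and reproduction is asexual. The model has three ingredients.

1. *Habitat.* A habitat is a Cayley graph. Its sites are the elements of a group $\Gamma$ with identity $o$. The neighbors of $v$ are the sites $vs$, where $s$ ranges over a finite symmetric generating set $\Sigma\not\ni o$. Examples include $\mathbb Z^d$, regular trees, and finite complete graphs.

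   Let $|v|$ be the distance from $o$ to $v$, and let $V(r)=\#\{v:|v|\le r\}$. Either $V(r)$ is of exact order $r^d$ for an integer $d\ge0$, or $V(r)/r^D\to\infty$ for every $D$ (Bass, 1972; Gromov, 1981; van den Dries and Wilkie, 1984). We call $d$ the *dimension*, and set $d=\infty$ in the second case. The habitat *grows exponentially* if $V(r)\ge e^{hr}$ for some $h>0$ and all integers $r$. Otherwise $\ln V(r)/r\to0$.

2. *Heritable risk.* Let $\xi_t(v)=1$ if dynasty $v$ holds the prize at time $t$, and $\xi_t(v)=0$ otherwise. Each dynasty draws at time zero and redraws at Poisson rate $\lambda_r>0$. A draw yields the prize with probability $p\in(0,1)$. All clocks and draws are independent. The prize adds $x>0$ to the birth rate of every member of the dynasty, including those born later.

3. *Migration.* Each agent moves at rate $\lambda_m>0$ to a uniformly chosen neighboring dynasty and takes on its birth rate.

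Starting from a unit mass at $o$, the mass of agents at $v$ satisfies
$$\frac{dw_t(v)}{dt}=Lw_t(v)+x\,\xi_t(v)\,w_t(v),\qquad Lf(v)=\frac{\lambda_m}{|\Sigma|}\sum_{s\in\Sigma}\big(f(vs)-f(v)\big).\tag{1}$$
A baseline birth rate, a death rate, and additive idiosyncratic and aggregate components multiply all masses by a common factor. They shift the growth rate by their net mean, so we omit them.

Let $S$ be the random walk with generator $L$, transition probabilities $P_t(u,v)$, and expectation $\mathbf E_u$. We write $\mathbb P$ and $\mathbb E$ for probability and expectation over the draws. By the Feynman–Kac formula, the total mass is
$$W_t=\sum_vw_t(v)=\mathbf E_o\exp\Big(x\int_0^t\xi_s(S_s)\,ds\Big).\tag{2}$$

**Lemma 1.** *There is a constant $g(x,p)\in[px,x]$, the growth rate, such that $\frac1t\ln W_t\to g(x,p)$ almost surely and in mean. It does not depend on which dynasties initially hold the prize.*

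A sure prize $x$ has growth rate $x$. Hence $g(x,p)$ is the certainty equivalent of the lottery, and $g(x,p)/x$ is the *decision weight* of the probability $p$.

## 4 Key Result

For $k\ge1$, let $b_k$ be the highest growth rate that $k$ permanent prizes can sustain:
$$b_k(x)=\Big(\sup_{|A|\le k,\ \|f\|_2=1}\Big\{\langle f,Lf\rangle+x\sum_{v\in A}f(v)^2\Big\}\Big)^+,\qquad\theta_k=\frac{k\lambda_r}{b_k(x)}\in(0,\infty].\tag{3}$$
The function $b_k$ is deterministic, continuous, convex, and nondecreasing, and $x-\lambda_m\le b_k(x)\le x$. Let $x^*$ be the largest prize at which $b_k\le k\lambda_r$ for all $k$. Then $\lambda_r\le x^*\le\lambda_r+\lambda_m$.

**Theorem 1.** *Fix a habitat of dimension $d$ and rates $\lambda_m,\lambda_r>0$.*

1. *If $d<\infty$, then for every $x>0$,*
$$\lim_{p\to0}\frac{\ln g(x,p)}{\ln p}=\gamma(x)\equiv\min_{k\ge1}\frac{k}{1+\frac d2(1-\theta_k)^+}.\tag{4}$$
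2. *If $d=\infty$, the limit in (4) is $1$ for $x<x^*$ and $0$ for $x>x^*$. In every habitat,*
$$g(x,p)\le\frac{px}{1-x/x^*}\qquad\text{for }x<x^*.\tag{5}$$
3. *If the habitat grows exponentially, then $\inf_{p>0}g(x,p)>0$ for all large $x$. Otherwise $g(x,p)\to0$ as $p\to0$, for every $x$.*

The minimum in (4) is attained at some $k\le1+d/2$, so $\gamma$ is continuous. For $1\le d<\infty$, we have $\gamma(x)<1$ whenever $x>\lambda_r+\lambda_m$, and $\gamma(x)\to2/(d+2)$ as $x\to\infty$.

On the line and the plane only $k=1$ matters. There $b_1$ solves $x\int_0^\infty e^{-b_1t}P_t(o,o)\,dt=1$, which on the line gives $b_1=\sqrt{x^2+\lambda_m^2}-\lambda_m$. The table reports $\gamma$ for $\lambda_m=\lambda_r=1\%$.

| Prize $x$ | $1\%$ | $2\%$ | $5\%$ | $x\to\infty$ |
|---|---|---|---|---|
| Line | 1 | 0.91 | 0.73 | 2/3 |
| Plane | 1 | 0.90 | 0.57 | 1/2 |

*Sketch of proof (see Appendix A for the full proof).* The lower bound on $g$ makes the count in Section 2 rigorous by a second-moment argument.

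For the upper bound, we divide time into rounds of length of order $\ln(1/p)$. Convexity lets us insert a pause into each round at the cost of a slightly larger prize, and the pause almost erases the influence of earlier draws. Within a round, (3) controls the multiplier produced by $k$ nearby prizes. Multipliers below $T^{d/2}$ are handled by their mean. Larger ones are handled by a concave potential that sums small powers of local population sizes. When $T=p^{-\gamma}$, both contributions are of order $1/T$, up to logarithms. ∎

## 5 Risk Attitude

A type is an inherited rule for choosing among lotteries. The type with the highest growth rate eventually makes up almost all of the population. Theorem 1 has three direct implications for this type on the line or the plane.

First, rare gains above a threshold size receive the weight $p^{\gamma+o(1)}$, with $1/2<\gamma<1$. For comparison, the exponent of the Tversky–Kahneman function is estimated at $0.56$ by Camerer and Ho (1994) and at $0.71$ by Wu and Gonzalez (1996). This comparison is only suggestive, since our prizes are birth rates and our exponent varies with the prize.

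Second, rare losses are not overweighted. Since $g(x,1-p)\ge(1-p)x$, a chance $p$ of losing $x$ costs at most $px$.

Third, the type displays the common ratio effect (Kahneman and Tversky, 1979). Take $x<x'$ with $\gamma(x')<1$, so that $\gamma(x')<\gamma(x)$. Choose $\rho$ with $g(x',\rho)<x$. The type prefers $x$ for sure to a chance $\rho$ of $x'$. Yet $g(x',\rho p)>g(x,p)$ for small $p$, which violates expected utility.

We now turn to lotteries over consumption. Let consumption $c$ yield the birth rate $\psi(c)$, where $\psi$ is concave and strictly increasing. An agent with sure consumption $\bar c$ is offered a *ticket* that costs $s\in(0,\bar c)$ and pays $\rho s/p$ with probability $p$. The ticket is fair if $\rho=1$. Its outcome is shared and redrawn within dynasties as in Section 3.

**Theorem 2.** *Fix $\bar c$, $s$, and $\rho>0$. The following hold for all sufficiently small $p$.*

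1. *Let $d<\infty$. The ticket yields a higher growth rate than $\bar c$ if $\psi(c)^{d+1}/c\to\infty$ as $c\to\infty$. It yields a lower one if $\psi(c)^{d+1}/c\to0$.*
2. *Let $d=\infty$. The ticket yields a higher growth rate if $\psi(c)\ge c^\beta$ for some $\beta>0$ and all large $c$. If the habitat grows exponentially, it suffices that $\psi$ be unbounded.*

**Proof.** See Appendix B.

For $\psi(c)=c^\beta$, extreme long shots are bought if relative risk aversion $1-\beta$ is below $d/(d+1)$, and refused if it is above. The critical value is $0$ in a finite habitat, $1/2$ on the line, and $2/3$ on the plane. It does not depend on the rates of migration and redrawing, or on the fairness of the ticket.

## 6 An Extended Model: Finite Structures

**Large finite habitats.** A fixed finite habitat has $d=0$, and so $\gamma=1$. The next result shows how small $p$ must be before finiteness matters.

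**Proposition 1.** *Let $d\in\{1,2\}$, let $\theta_1$ and $\gamma$ be computed on $\mathbb Z^d$, and suppose that $\theta_1<1$. Fix $\nu>0$. On the $d$-dimensional torus with $N=\lceil p^{-\nu/d}\rceil^d$ dynasties,*
$$g(x,p)=p^{o(1)}\min\{p^\gamma,\ pN^{1-\theta_1}\}\qquad\text{as }p\to0.$$

**Proof.** See Appendix C.

The power law therefore holds down to probabilities of about $N^{-2/(d\gamma)}$, which is much smaller than $1/N$.

**Arbitrary structures.** A *population structure* consists of finitely many locations, irreducible migration rates among them, a partition of the locations into dynasties, and a redraw rate $\lambda_r>0$. A location may represent a place or a social role. Each dynasty independently draws and redraws the net birth rate of its locations from a lottery $q$ with bounded support. The growth rate $G(q)$ exists by the theorem of Furstenberg and Kesten (1960) on products of random matrices.

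Let $\mathcal C$ be a certainty equivalent, that is, a function on such lotteries that assigns to each sure outcome its value. Assume that $\mathcal C$ is weakly continuous on the lotteries over each bounded interval. Call $\mathcal C$ *evolvable* if, for every bounded interval and every $\varepsilon>0$, some population structure satisfies $|G(q)-\mathcal C(q)|<\varepsilon$ for all lotteries $q$ on that interval. For a bounded random variable $X$, let $\mathcal C(X)$ denote the value of $\mathcal C$ at its distribution.

**Theorem 3.** *The certainty equivalent $\mathcal C$ is evolvable if and only if it is:*

1. *monotone: $X\le Y$ implies $\mathcal C(X)\le\mathcal C(Y)$;*
2. *translation invariant: $\mathcal C(X+y)=\mathcal C(X)+y$ for all constants $y$; and*
3. *convex: $\mathcal C(\alpha X+(1-\alpha)Y)\le\alpha\,\mathcal C(X)+(1-\alpha)\,\mathcal C(Y)$ for all $\alpha\in[0,1]$.*

**Proof.** See Appendix D.

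The rank-dependent functional of Yaari (1987) is convex exactly when its weighting function is concave (Föllmer and Schied, 2016, Chapter 4). Hence every continuous concave weighting function is evolvable, and no inverse-S-shaped one is.

## 7 Discussion

**Other foundations of probability weighting.** Steiner and Stewart (2016) obtain probability weighting as an optimal response to noisy perception. Herold and Netzer (2023) obtain it as a correction for a distorted value function. Our agents face no cognitive constraint. To our knowledge, a power-law weight with a predicted exponent has not previously been derived from growth-rate maximization.

**Growth in random media.** On $\mathbb Z^d$, Eq. (1) is the parabolic Anderson model in a dynamic environment. Gärtner, den Hollander, and Maillard (2012) and Erhard, den Hollander, and Maillard (2014) prove that its growth rate exists and study its dependence on the migration rate. Steinsaltz and Tuljapurkar (2018) find power laws in the migration rate on finite networks.

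The closest result to ours is due to Viveros (2021); see also Berger, Chong, and Lacoin (2023). Viveros considers a lattice polymer with independent mean-one multipliers of tail index $\theta\in(1,1+2/d)$. The shortfall of its growth rate obeys the same scaling relation as in Section 2. Here birth rates are bounded, and persistence generates the heavy tail. The tail index is below one, nearby prizes interact, and the habitat is any Cayley graph.

Our use of fractional moments follows Comets and Vargas (2006) and Lacoin (2010). The power $d+1$ in Theorem 2 parallels the critical moment for greedy lattice paths (Cox, Gandolfi, Griffin, and Kesten, 1993; Martin, 2002).

**Convexity.** The necessity half of Theorem 3 rests on the familiar convexity of growth rates (see Cohen, 1981). Robson, Samuelson, and Steiner (2023) connect growth to optimistic beliefs through a related duality. The contribution of Theorem 3 is the converse.

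**Limitations.** Theorem 1 identifies the exponent but not the prefactor, and it omits the single prize $x=x^*$ when $d=\infty$. The long shot is the only local risk in the model, and other local risks could change the exponent. As in the continuum model of Heller and Robson, masses are divisible and there is no crowding.

## 8 Conclusion

When risk is heritable, the value of a long shot comes from rare, long runs of luck. Geography limits how many of these runs a population can reach. In a habitat of finite positive dimension, the resulting decision weight on a large prize is a fractional power of its probability. The dimension also sets the degree of diminishing returns at which extreme long shots stop being worthwhile.

## Appendix A: Proof of Theorem 1

Throughout the appendices $\lambda=\lambda_r$. The positive constants $c$ and $C$ may change from line to line, but never depend on $p$. We use the following known estimates, the first of which goes back to Varopoulos.

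**Lemma 2** (Hebisch and Saloff-Coste, 1993). *For every integer $1\le D\le d$, we have $P_t(u,v)\le Ct^{-D/2}$ for $t\ge1$. If $1\le d<\infty$, then $P_t(u,v)\ge ct^{-d/2}$ whenever $t\ge\max\{1,|u^{-1}v|^2\}$.*

The cited estimates are for discrete time. The form above follows by applying them to the lazy walk and averaging over a Poisson number of steps.

### A.1 Existence of the growth rate

We first prove Lemma 1. Let $h_t(\mu,\eta)$ be $\mathbb E\ln W_t$ when the initial population is $\mu$ and the initial prize configuration is $\eta$. It is increasing in both arguments. Write $\mathbf 0$ and $\mathbf 1$ for the constant configurations. We claim that for $t\ge1$,
$$h_t(\mu,\mathbf 1)-h_t(\mu,\mathbf 0)\le\frac{x\ln t}{\lambda}+\frac xp.\tag{6}$$

Put $r=(\ln t)/\lambda$. We may assume $r<t$, since otherwise (6) is trivial. Suppress all births before time $r$. This lowers $\ln W_t$ by an amount in $[0,xr]$, and leaves the population $\mu P_r$ at time $r$.

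The prizes at time $r$ are independent. Their probability is $p(1-1/t)+1/t$ starting from $\mathbf 1$, and $p(1-1/t)$ starting from $\mathbf 0$. Thus the second environment is obtained from the first by independently cancelling each prize present at time $r$ with probability at most $1/(pt)$. Given the first environment, this lowers the mean of each $\xi_s(v)$ by at most $1/(pt)$. By (2), $\ln W_t$ is convex and increasing in $\xi$. Jensen's inequality therefore bounds the expected loss by $x/p$, which proves (6).

Let $\Lambda(t)=h_t(1_o,\mathbf 0)$. Concavity of the logarithm and homogeneity give $h_s(\mu,\eta)\ge\ln\sum_v\mu(v)+\Lambda(s)$. Hence $\Lambda$ is superadditive, and we may define
$$g=\lim_{t\to\infty}\frac{\Lambda(t)}{t}=\sup_{t>0}\frac{\Lambda(t)}t.\tag{7}$$

Fix an integer $n$, and let $\mathcal F_k$ be the history up to time $k$. Consider the martingale $\mathbb E[\ln W_n\mid\mathcal F_k]=h_{n-k}(w_k,\xi_k)$. Since $w_{k-1}P_1\le w_k\le e^xw_{k-1}P_1$, Eq. (6) confines its $k$-th term to an $\mathcal F_{k-1}$-measurable interval of length $O(\ln n)$. Its initial value is $\Lambda(n)+O(\ln n)$ for every $\xi_0$. The Azuma–Hoeffding inequality and the Borel–Cantelli lemma give $\frac1n\ln W_n\to g$ almost surely.

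Since $W_t$ is nondecreasing and $0\le\ln W_t\le xt$, convergence holds along real $t$ and in mean. Jensen's inequality in (2) gives $g\ge px$. ∎

### A.2 The lower bound

Suppose that $\theta_k<\theta<1$, and let $1\le D\le d$ be an integer. We show that
$$\kappa>\frac{k}{1+\frac D2(1-\theta)}\quad\Longrightarrow\quad g(x,p)\ge p^\kappa\ \text{ for small }p.\tag{8}$$

By (3), there are a set $A$ with $|A|\le k$ and a finitely supported $f\ge0$ with $\|f\|_2=1$ such that
$$b\equiv\langle f,(L+x1_A)f\rangle>k\lambda/\theta.$$
Let $c_1$ be the minimum of $P_1(o,\cdot)$ on the support of $f$. Put $T=p^{-\kappa}$ and $M=T^{D/2}$, and define $\tau$ by $c_1e^{b\tau}=1+M$. Choose $n\ge cT/\ln T$ disjoint intervals $(t_j,t_j+1+\tau]$ inside $[T/2,T]$.

Let $E_{j,v}$ be the event that every site of $vA$ redraws in $(t_j,t_j+1]$, wins its last such draw, and does not redraw during the next $\tau$ units of time. These events have a common probability
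$$\pi\ge cp^ke^{-k\lambda\tau}\ge cp^kM^{-\theta}.$$
On $E_{j,v}$, a unit mass at $v$ at time $t_j$ grows during the $j$-th interval to at least
$$c_1\langle f,e^{\tau(L+x1_A)}f\rangle\ge c_1e^{b\tau}=1+M.$$
Here we used $0\le f\le1$ and Jensen's inequality for the spectral measure of $f$.

For nonnegative numbers $H_j$, we have $e^{\sum_jH_j}\ge1+\sum_j(e^{H_j}-1)$. Applying this inside (2) gives, for any initial prizes,
$$W_T\ge1+Y,\qquad Y=M\sum_{j=1}^n\sum_vP_{t_j}(o,v)\,1_{E_{j,v}}.$$
By the choice of $\kappa$,
$$\mathbb EY=Mn\pi\ge\frac{c\,p^k\,T\,M^{1-\theta}}{\ln T}\longrightarrow\infty.\tag{9}$$

The coefficients $MP_{t_j}(o,v)$ are bounded, by Lemma 2. Two events $E_{j,v}$ and $E_{j',v'}$ are independent unless $j=j'$ and $v'\in vAA^{-1}$. Hence $\operatorname{Var}Y\le Ck^2\,\mathbb EY$, and $Y\to\infty$ in probability. So $\Lambda(T)\ge1$ for small $p$, and (7) gives (8).

### A.3 A potential function

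Fix $T\ge1$ and $a\in(0,1]$. Let $\sigma_z$ be the hitting time of $z$, and put $\varphi_z(v)=\mathbf E_ve^{-\sigma_z/T}$. Then
$$0<\varphi_z\le\varphi_z(z)=1,\qquad L\varphi_z\le\varphi_z/T,\qquad P_t\varphi_z\le e^{t/T}\varphi_z.\tag{10}$$
The sum $K=\sum_z\varphi_z(v)^a$ does not depend on $v$.

**Lemma 3.** *If the habitat does not grow exponentially, then $K<\infty$. If $d<\infty$, then $K\le CT^a(\sqrt T/a)^d$, with $C$ independent of $a$ and $T$.*

*Proof.* We use the method of Davies (1993). For $0<s\le1$, the operator $e^{s|\cdot|}Le^{-s|\cdot|}$ has quadratic form at most $\lambda_m(\cosh s-1)\le\lambda_ms^2$ on unit vectors. Hence $P_t(o,v)\le e^{-s|v|+\lambda_ms^2t}$. Take $s=c/\sqrt T$, with $c\le1$ and $\lambda_mc^2\le1/2$. By the strong Markov property,
$$\varphi_o(v)=\frac{\int_0^\infty e^{-t/T}P_t(v,o)\,dt}{\int_0^\infty e^{-t/T}P_t(o,o)\,dt}\le2(1+\lambda_m)\,T\,e^{-c|v|/\sqrt T}.$$
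Raising this to the power $a$ and summing over $v$ proves both claims. ∎

For a population $w$, define
$$U_z=\sum_v\varphi_z(v)w(v),\qquad\Phi(w)=\sum_zU_z^a.$$
Since $U_z\ge w(z)$, we have $\Phi(w)\ge\sum_vw(v)^a\ge(\sum_vw(v))^a$. Therefore
$$\mathbb E\ln W_t\le\tfrac1a\ln\mathbb E\,\Phi(w_t).\tag{11}$$
By (1), (10), and the symmetry of $L$,
$$\frac{dU_z}{dt}\le\frac{U_z}T+x\sum_v\xi_t(v)\varphi_z(v)w_t(v)\le(1+x)U_z.\tag{12}$$
In particular, $\Phi(w_t)\le Ke^{a(1+x)t}$.

### A.4 The upper bound

Let $1\le d<\infty$. Fix an integer $J\ge2$ and set
$$x'=\frac{Jx}{J-1},\quad T=p^{-\gamma(x')},\quad M=T^{d/2},\quad r=\frac{\ln(1/p)}\lambda,\quad R=Jr,\quad a=\frac1R.$$
In this subsection $b_k$ and $\theta_k$ are evaluated at $x'$, and constants may depend on $J$. We take $p$ small, so that $2\le R\le\sqrt T$. We prove that
$$g(x,p)\le R^C/T.\tag{13}$$

*Step 1: Inserting pauses.* For $j=0,\dots,J-1$, let $W^{(j)}_t$ be the total mass when the prize is $x'$ but has no effect during the *pauses* $[ir,(i+1)r)$ with $i\equiv j\pmod J$. The exponent in (2) is the average of the $J$ modified exponents. Hölder's inequality gives
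$$\ln W_t\le\frac1J\sum_j\ln W_t^{(j)}.$$
It therefore suffices to bound the growth of each $\mathbb E\ln W^{(j)}_t$.

Fix $j$. From time $jr$ on, time splits into *rounds* of length $R$, each beginning with a pause. In Steps 2–4 we consider one round and condition on the history at its start. At the end of the pause the sites hold prizes independently, each with probability at most $p+e^{-\lambda r}=2p$.

*Step 2: The contribution of one site.* Measure time from the start of the round. Let $H\le x'R$ be the exponent that the walk accumulates during the round, and let $Z$ be its number of jumps.

By (10), $\varphi_z$ changes by a factor of at most $C_0=|\Sigma|(1+1/\lambda_m)$ along an edge. Put $C_1=x'+eC_0\lambda_m+\lambda$. Since $Z$ is Poisson with mean $\lambda_mR$,
$$\mathbf E_u[e^H\varphi_z(S_R);Z>C_1R]\le\varphi_z(u)\,e^{(x'-C_1)R}\,\mathbf E_u(eC_0)^Z\le p\,\varphi_z(u).$$

Let $B$ be the ball of radius $C_1R$ around $u$. Take $t=(C_1R)^2$ in the inequality $P_t(u,v)\varphi_z(v)\le e^{t/T}\varphi_z(u)$. Lemma 2 then gives $\varphi_z(v)\le CR^d\varphi_z(u)$ for $v\in B$. Define
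$$\Delta(u)=\mathbf E_u[e^H-1;\ Z\le C_1R].$$
Writing $e^H=1+(e^H-1)$, we obtain
$$\mathbf E_u[e^H\varphi_z(S_R)]\le\varphi_z(u)\big(e^{R/T}+p+CR^d\Delta(u)\big).\tag{14}$$
By (10), the left side is also at most $e^{(1+x')R}\varphi_z(u)$.

*Step 3: The distribution of the multiplier.* We claim that
$$\mathbb E\min\{\Delta(u),M\}\le R^C/T.\tag{15}$$
Let $n$ be the number of sites of $B$ that hold a prize at some time in the round after the pause. Let $n(t)$ be the number that hold one at time $t$, with $n(t)=0$ during the pause. If $n=0$, then $\Delta(u)=0$.

The paths counted in $\Delta(u)$ stay in $B$, so we may discard all prizes outside $B$. By (3), the $\ell^2$ norm of the population then grows at a rate of at most $b_{n(t)}$, where $b_0=0$. The Cauchy–Schwarz inequality gives
$$\Delta(u)\le|B|^{1/2}\exp\int_0^Rb_{n(t)}\,dt.$$
Put $\bar\theta_k=\min\{1,\theta_1,\dots,\theta_k\}$, so that $\bar\theta_kb_i\le\lambda i$ for $i\le k$. On the event $\{n=k\}$,
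$$\Delta(u)^{\bar\theta_k}\le|B|^{1/2}\exp\Big(\lambda\int_0^Rn(t)\,dt\Big).\tag{16}$$

The exponential in (16) factors over sites. For one site, let $y_i(t)=\mathbb E[\exp(\lambda\int_0^t\xi_s\,ds)\mid\xi_0=i]$. Then
$$y_0'=\lambda p(y_1-y_0),\qquad y_1'=\lambda y_1+\lambda(1-p)(y_0-y_1),\qquad y_0(0)=y_1(0)=1.$$
The solution is $y_0=\cosh(\lambda\sqrt p\,t)$ and $y_1=y_0+\sinh(\lambda\sqrt p\,t)/\sqrt p$. Since $\sqrt p\,R\to0$, we have $y_1(R)\le CR$.

A given site is counted in $n$ with probability at most $(2+\lambda R)p$. Apply the strong Markov property when it first holds the prize after the pause, and sum over the $k$-subsets of $B$. For each fixed $k$, this gives
$$\mathbb E[\Delta(u)^{\bar\theta_k};n=k]\le|B|^{1/2}(C|B|R^2p)^k\le R^Cp^k,\qquad\mathbb P(n\ge k)\le R^Cp^k.$$
Let $k_0=\lceil d/2\rceil$. Since $\min\{\Delta,M\}\le\Delta^{\bar\theta_k}M^{1-\bar\theta_k}$,
$$\mathbb E\min\{\Delta(u),M\}\le R^C\Big(\sum_{k=1}^{k_0}p^kM^{1-\bar\theta_k}+p^{k_0+1}M\Big).\tag{17}$$

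For each $k$ there is an $i\le k$ with $1-\bar\theta_k=(1-\theta_i)^+$. The definition of $\gamma$ therefore gives $\gamma(x')(1+\frac d2(1-\bar\theta_k))\le k$. Also $\gamma(x')(1+\frac d2)\le k_0+1$. Thus every term in the parentheses of (17) is at most $1/T$, which proves (15).

*Step 4: Growth of the potential.* By (15),
$$\mathbb E[\Delta(u);\Delta(u)\le M]\le\frac{R^C}T,\qquad\mathbb P(\Delta(u)>M)\le\frac{R^C}{TM}.$$
Let $w$ be the population at the start of the round. At its end, $U_z$ has become $U_z'=\sum_uw(u)\,\mathbf E_u[e^H\varphi_z(S_R)]$.

Split this sum according to whether $\Delta(u)\le M$. Apply (14) and Jensen's inequality to the first part, noting that $p\le1/T$. To the second part apply the bound stated after (14). Since $y\mapsto y^a$ is subadditive and $aR=1$,
$$\mathbb E(U_z')^a\le\Big(1+\frac{R^C}T\Big)U_z^a+e^{1+x'}\frac{R^C}{TM}\sum_u\varphi_z(u)^aw(u)^a.$$

Now sum over $z$. Since $T^a\le e^{\lambda/J}$, Lemma 3 gives $K\le CR^dM$. Also $\sum_uw(u)^a\le\Phi(w)$. Hence each round multiplies $\mathbb E\Phi$ by at most $1+R^C/T$. By (11), the growth rate is at most $\frac1{aR}\cdot R^C/T$, which is (13).

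### A.5 Small prizes

We prove (5). The environment seen from the walk, $\eta_t(v)=\xi_t(S_tv)$, is a Markov process that is reversible for the product Bernoulli($p$) measure. Its generator is $\mathcal S+\mathcal Q$, where $\mathcal S$ describes the shifts and $\mathcal Q$ the redraws. In $L^2$ of this measure,
$$\mathbb EW_t=\langle1,e^{t\mathcal H}1\rangle,\qquad\mathcal H=\mathcal S+\mathcal Q+x\,\eta(o).$$
Since $\mathbb E\ln W_t\le\ln\mathbb EW_t$, it suffices to bound the quadratic form of the self-adjoint operator $\mathcal H$.

Expand $F=\sum_AF_A\chi_A$ in the orthonormal basis $\chi_A=\prod_{v\in A}\frac{\eta(v)-p}{\sqrt{p(1-p)}}$, indexed by finite sets $A$. Then
$$(\mathcal QF)_A=-\lambda|A|F_A,\qquad(\mathcal SF)_A=\frac{\lambda_m}{|\Sigma|}\sum_{s\in\Sigma}(F_{s^{-1}A}-F_A).$$
The inequality $(y+y')^2\le y^2/(1-\alpha)+y'^2/\alpha$, with $\alpha=x/x^*$, gives
$$x\langle F,\eta(o)F\rangle=x\sum_{A\not\ni o}\big(\sqrt p\,F_A+\sqrt{1-p}\,F_{A\cup\{o\}}\big)^2\le\frac{px}{1-x/x^*}\|F\|^2+x^*\sum_{A\ni o}F_A^2.$$
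It remains to check that
$$\langle F,\mathcal SF\rangle+x^*\sum_{A\ni o}F_A^2\le\sum_A\lambda|A|F_A^2.$$

We check this on each class of translates. The empty set contributes zero. For nonempty $A$, put $f(v)=F_{v^{-1}A}$. The map $v\mapsto v^{-1}A$ covers each translate the same finite number of times, and $o\in v^{-1}A$ exactly when $v\in A$. On this class, the required inequality is therefore
$$\langle f,Lf\rangle+x^*\sum_{v\in A}f(v)^2\le\lambda|A|\,\|f\|_2^2.$$
It holds because $b_{|A|}(x^*)\le\lambda|A|$.

### A.6 Large prizes

**Lemma 4.** *The following hold with constants that depend on neither $x$ nor $p$.*

*(a) If the habitat does not grow exponentially, then $g(x,p)\to0$ as $p\to0$, for each $x$. If $d<\infty$, then for each $T\ge1$ there is a constant $C_T$ such that $g(x,p)\le1/T+C_T\,p(1+x)^{d+1}$.*

*(b) For each integer $0\le D\le d$, we have $g(x,p)\ge c\,x\,p^{1/(D+1)}-C$. If the habitat grows exponentially, then $g(x,p)\ge cx-C$.*

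*Proof.* Start with no prizes.

(a) Take $a=\min\{1,\lambda/(2+2x)\}$. By (12) and $\varphi_z(v)w_t(v)\le U_z$,
$$\frac{dU_z^a}{dt}\le\frac aTU_z^a+ax\sum_v\xi_t(v)\varphi_z(v)^aw_t(v)^a.$$
Summing over $z$ and using $w_t(v)\le U_v$ gives
$$\frac{d\Phi}{dt}\le\frac aT\Phi+axK\sum_v\xi_t(v)U_v^a.$$

If $\xi_t(v)=1$, then $v$ won a draw at some time $s\le t$ and has not redrawn since. Winning draws arrive at rate $p\lambda$, independently of the past. Hence, by (12),
$$\mathbb E[\xi_t(v)U_v(t)^a]\le\int_0^tp\lambda\,e^{-\lambda(t-s)}e^{a(1+x)(t-s)}\,\mathbb EU_v(s)^a\,ds.$$
Let $m(t)=\sup_{s\le t}\mathbb E\Phi(w_s)$. The sum over $v$ of the right side is at most $2p\,m(t)$, so
$$m(t)\le K+a\Big(\frac1T+2pxK\Big)\int_0^tm(s)\,ds.$$
Gronwall's inequality and (11) give $g\le1/T+2pxK$. Since $T$ is arbitrary, both claims follow from Lemma 3.

(b) Following a shortest path shows that $P_t(o,v)\ge e^{-C_2t}$ for $|v|\le t$, with a constant $C_2\ge\lambda_m$. Take integers $T,n\ge1$, and $n$ consecutive intervals of length $1+\tau$ that start at time $T$ and end at $T'=T+n(1+\tau)$.

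For each interval and each site with $|v|\le T$, consider the event $E_{j,v}$ of Section A.2 with $A=\{o\}$. These events are independent, and each has probability $p(1-e^{-\lambda})e^{-\lambda\tau}$. If one occurs, the paths that reach $v$ and stay there for time $\tau$ give $W_{T'}\ge e^{x\tau-C_2T'}$. Since $W_{T'}\ge1$ always, (7) yields
$$g\ge\Big(1-\exp\big(-c\,p\,nV(T)e^{-\lambda\tau}\big)\Big)\frac{x\tau}{T'}-C_2.$$
For the first claim, take $\tau=1$ and $n=T=\lceil p^{-1/(D+1)}\rceil$. For the second, take $n=1$ and $\tau=hT/(2\lambda)$, where $V(T)\ge e^{hT}$, and let $T\to\infty$. ∎

### A.7 Completion of the proof

If $d=0$, then $px\le g\le|\Gamma|px$, which gives (4).

Let $1\le d<\infty$. The bound $g\ge px$, together with (8) for $D=d$, gives $\limsup\ln g/\ln p\le\gamma(x)$. By (13), $\liminf\ln g/\ln p\ge\gamma(Jx/(J-1))$. Letting $J\to\infty$ proves part 1.

Let $d=\infty$. If $x>x^*$, then some $\theta_k<1$, and (8) holds for every $D$. Since $g\le x$, the limit is $0$. If $x<x^*$, the limit is $1$ by (5) and $g\ge px$. This proves part 2. Part 3 is contained in Lemma 4. ∎

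## Appendix B: Proof of Theorem 2

The ticket has growth rate $\psi(\bar c-s)+g(x_p,p)$, where
$$x_p=\psi(\bar c-s+\rho s/p)-\psi(\bar c-s).$$

Let $d<\infty$. If $\psi(c)^{d+1}/c\to\infty$, then $x_p\,p^{1/(d+1)}\to\infty$, and $g(x_p,p)\to\infty$ by Lemma 4(b). If $\psi(c)^{d+1}/c\to0$, then $p(1+x_p)^{d+1}\to0$, and $g(x_p,p)\to0$ by Lemma 4(a). In that case the ticket's growth rate tends to $\psi(\bar c-s)<\psi(\bar c)$.

Let $d=\infty$. For the first claim, apply Lemma 4(b) with $\beta(D+1)>1$. Under exponential growth, the same lemma gives $g(x_p,p)\to\infty$ whenever $x_p\to\infty$. ∎

## Appendix C: Proof of Proposition 1

We repeat Sections A.2 and A.4 with $M=\min\{T^{d/2},N\}$.

The required estimates hold uniformly in $N$. The Fourier expansion on the torus gives $P_t\le C/\min\{t^{d/2},N\}$. The lower bound in Lemma 2 and the bound $V(r)\le Cr^d$ for $r\ge1$ are inherited from $\mathbb Z^d$. For small $p$, neither the support of $f$ nor the ball $B$ wraps around the torus, so we may use the value of $b_1$ on $\mathbb Z^d$.

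For the lower bound take $k=1$. The expression in (9) diverges whenever $\kappa>\max\{\gamma,1-\nu(1-\theta_1)\}$ and $\theta$ is close enough to $\theta_1$.

For the upper bound take $T=p^{-\kappa}$, where $\kappa=\max\{\gamma,1-\nu(1-\theta_1)\}$ is evaluated at $x'$. Here $k_0=1$, and the two terms in (17) satisfy $pM^{1-\theta_1}\le C/T$ and $p^2M\le1/T$. Since $K\le N$, the bound $K\le CR^dM$ in Step 4 remains valid. Thus (13) holds.

Letting $J\to\infty$ shows that $\ln g/\ln p\to\max\{\gamma,1-\nu(1-\theta_1)\}$, as claimed. ∎

## Appendix D: Proof of Theorem 3

*Necessity.* Given $X$ and $Y$, let each draw be an independent copy of the pair $(X,Y)$. By the Feynman–Kac formula, the logarithm of the total mass is increasing and convex in the birth rates. It rises by $yt$ when all birth rates rise by $y$. Hence every $G$ has properties 1–3, and these properties pass to limits.

*Sufficiency.* Fix an interval $[-m,m]$ and $\varepsilon>0$. We make four approximations, each with error less than $\varepsilon/4$, uniformly over lotteries on this interval.

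*Step 1: Sampling.* For $y\in\mathbb R^n$, let $F(y)$ be the certainty equivalent of the lottery that gives each $y_i$ probability $1/n$. Let $X_1,\dots,X_n$ be independent with distribution $q$. The expected Wasserstein distance between their empirical distribution and $q$ is at most $m/\sqrt n$. The lotteries on $[-m,m]$ form a compact set, so $\mathcal C$ is uniformly continuous on it. Hence $\mathbb EF(X_1,\dots,X_n)$ is uniformly close to $\mathcal C(q)$ for large $n$. Fix such an $n$.

*Step 2: Supporting planes.* By properties 1–3, $F$ is convex and 1-Lipschitz in the maximum norm, and its subgradients are probability vectors. Take supporting planes $\pi^j\cdot y-c_j$ at the points of a fine finite grid in $[-m,m]^n$, with $j=1$ corresponding to the origin. Since $F(0)=0$, we have $c_j\ge0$ and $c_1=0$. The function $\max_j(\pi^j\cdot y-c_j)$ is uniformly close to $F$ on the cube.

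*Step 3: Migration rates.* Let the locations be the pairs $(i,j)$, where $(i,j)$ belongs to dynasty $i$. Agents move from $(i,j)$ to $(i',j)$ at rate $\omega\pi^j_{i'}$, and from $(i,j)$ to $(i,1)$ at rate $c_j$.

When the dynasties have birth rates $y$, the matrix governing the masses is block triangular. Its $j$-th diagonal block is
$$\omega(\Pi^j-I)+\operatorname{diag}(y)-c_jI,$$
where every row of $\Pi^j$ equals $\pi^j$. The matrix $\Pi^j-I$ has the simple eigenvalue $0$, with left eigenvector $\pi^j$ and a constant right eigenvector. Its other eigenvalues equal $-1$. By first-order perturbation, the leading eigenvalue of the block is $\pi^j\cdot y-c_j+O(1/\omega)$, uniformly on the cube.

Fix a large $\omega$. Then add a small migration rate between all pairs of locations, which makes migration irreducible. By continuity of eigenvalues, the resulting Perron eigenvalue $\varrho(y)$ is uniformly close to $\max_j(\pi^j\cdot y-c_j)$.

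*Step 4: Slow redraws.* The Perron eigenvector is positive and continuous in $y$. So the ratios of its entries are bounded on the cube by some $C\ge1$. Over an interval of length $t$ without redraws, the total mass is therefore multiplied by a factor between $e^{\varrho(y)t}/C$ and $Ce^{\varrho(y)t}$. Redraws occur at the total rate $n\lambda_r$. By the ergodic theorem,
$$\big|G(q)-\mathbb E\varrho(X_1,\dots,X_n)\big|\le n\lambda_r\ln C.$$
Choosing $\lambda_r$ small completes the proof. ∎

## References

Bass, H. (1972). The degree of polynomial growth of finitely generated nilpotent groups. *Proceedings of the London Mathematical Society* 25.

Berger, Q., C. Chong, and H. Lacoin (2023). The stochastic heat equation with multiplicative Lévy noise: Existence, moments, and intermittency. *Communications in Mathematical Physics* 402.

Camerer, C. and T.-H. Ho (1994). Violations of the betweenness axiom and nonlinearity in probability. *Journal of Risk and Uncertainty* 8.

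Cohen, J. E. (1981). Convexity of the dominant eigenvalue of an essentially nonnegative matrix. *Proceedings of the American Mathematical Society* 81.

Comets, F. and V. Vargas (2006). Majorizing multiplicative cascades for directed polymers in random media. *ALEA* 2.

Cox, J. T., A. Gandolfi, P. Griffin, and H. Kesten (1993). Greedy lattice animals I: Upper bounds. *Annals of Applied Probability* 3.

Davies, E. B. (1993). Large deviations for heat kernels on graphs. *Journal of the London Mathematical Society* 47.

Erhard, D., F. den Hollander, and G. Maillard (2014). The parabolic Anderson model in a dynamic random environment: Basic properties of the quenched Lyapunov exponent. *Annales de l'Institut Henri Poincaré, Probabilités et Statistiques* 50.

Föllmer, H. and A. Schied (2016). *Stochastic Finance*, 4th ed. De Gruyter.

Furstenberg, H. and H. Kesten (1960). Products of random matrices. *Annals of Mathematical Statistics* 31.

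Gärtner, J., F. den Hollander, and G. Maillard (2012). Quenched Lyapunov exponent for the parabolic Anderson model in a dynamic random environment. In *Probability in Complex Physical Systems*. Springer.

Gromov, M. (1981). Groups of polynomial growth and expanding maps. *Publications Mathématiques de l'IHÉS* 53.

Hebisch, W. and L. Saloff-Coste (1993). Gaussian estimates for Markov chains and random walks on groups. *Annals of Probability* 21.

Heller, Y. and A. Robson (2021). Evolution, heritable risk, and skewness loving. *Theoretical Economics* 16.

Herold, F. and N. Netzer (2023). Second-best probability weighting. *Games and Economic Behavior* 138.

Kahneman, D. and A. Tversky (1979). Prospect theory: An analysis of decision under risk. *Econometrica* 47.

Lacoin, H. (2010). New bounds for the free energy of directed polymers in dimension 1+1 and 1+2. *Communications in Mathematical Physics* 294.

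Martin, J. B. (2002). Linear growth for greedy lattice animals. *Stochastic Processes and their Applications* 98.

Robatto, R. and B. Szentes (2017). On the biological foundation of risk preferences. *Journal of Economic Theory* 172.

Robson, A. (1996). A biological basis for expected and non-expected utility. *Journal of Economic Theory* 68.

Robson, A., L. Samuelson, and J. Steiner (2023). Decision theory and stochastic growth. *American Economic Review: Insights* 5.

Steiner, J. and C. Stewart (2016). Perceiving prospects properly. *American Economic Review* 106.

Steinsaltz, D. and S. Tuljapurkar (2018). Stochastic growth rates for populations in random environments with rare migration. arXiv:1809.04025.

Tversky, A. and D. Kahneman (1992). Advances in prospect theory: Cumulative representation of uncertainty. *Journal of Risk and Uncertainty* 5.

van den Dries, L. and A. Wilkie (1984). Gromov's theorem on groups of polynomial growth and elementary logic. *Journal of Algebra* 89.

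Viveros, R. (2021). Directed polymer in γ-stable random environments. *Annales de l'Institut Henri Poincaré, Probabilités et Statistiques* 57.

Wu, G. and R. Gonzalez (1996). Curvature of the probability weighting function. *Management Science* 42.

Yaari, M. (1987). The dual theory of choice under risk. *Econometrica* 55.
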